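\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\hd}{\mathsf{h}}
\newcommand{\wk}{\mathsf{w}}
\newcommand{\Id}{\mathtt{I}}
\newcommand{\Tr}{\mathtt{T}}
\newcommand{\Fa}{\mathtt{F}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\hole}{\plug{\cdot}}
\newcommand{\leint}{\sqsubseteq^{\mathrm{int}}}
\newcommand{\leimp}{\sqsubseteq^{\mathrm{imp}}}
\newcommand{\letree}{\sqsubseteq^{\mathrm{tree}}}
\newcommand{\letyp}{\sqsubseteq^{\mathrm{typ}}}
\newcommand{\lebud}{\sqsubseteq^{\mathrm{bud}}}
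\newcommand{\lepnt}{\sqsubseteq^{\mathrm{pnt}}}
\newcommand{\leB}{\sqsubseteq_{\mathcal B}}
\newcommand{\leL}{\sqsubseteq_{\mathcal L}}
\newcommand{\RR}{\mathrel{\mathcal R}}

\title{Weak Head Interaction Equivalence\\ and Full Abstraction for the Checkers Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interaction equivalence, due to Accattoli, Lancelot, Manzonetto, and Vanoni, compares programs by the number of steps in which they interact with a context. It is defined in a $\lambda$-calculus with black and white constructors, the checkers calculus. For head reduction and terms of one color, they show that the interaction preorder is B\"ohm tree inclusion. They conjecture that weak head reduction gives L\'evy-Longo tree inclusion.

We prove the conjecture and remove the restriction to one color. For both strategies and on \emph{all} checkers terms, the interaction preorder coincides with a tree preorder and with a multi type preorder. We then consider improvement, where the number of interactions may decrease. We characterize head improvement on all checkers terms, extending a recent theorem of Lancelot, Manzonetto, McCusker, and Vanoni. On ordinary terms, weak head improvement is again L\'evy-Longo tree inclusion, even if only white contexts are allowed. On terms of two colors it is coNP-hard already for finite trees, where the other three preorders are decidable in polynomial time.
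\end{abstract}

\section{Introduction}

Two programs are contextually equivalent when no context tells them apart. In the untyped $\lambda$-calculus, contexts that observe only termination miss part of the structure of a term. Under head reduction they do not see $\eta$-expansions. Under weak head reduction they identify $xx$ and $x(\lambda y.xy)$ \cite{AO93}. The tree semantics of the two strategies, B\"ohm trees and L\'evy-Longo trees, are therefore strictly finer than the contextual equivalences.

\paragraph{Counting Interactions.}
Accattoli, Lancelot, Manzonetto, and Vanoni \cite{ALMV} close this gap for head reduction. In their \emph{checkers calculus}, every abstraction and application is black or white, and a $\beta$-step is an \emph{interaction} when its two constructors have different colors. The \emph{interaction preorder} relates $t$ to $u$ if, whenever $C\plug t$ terminates, $C\plug u$ terminates with the same number of interactions. Their main theorem says that, on ordinary $\lambda$-terms painted black, this preorder coincides with B\"ohm tree inclusion and with the preorder of a multi type system.

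Allowing $C\plug u$ to use fewer interactions gives \emph{interaction improvement}. Lancelot, Manzonetto, McCusker, and Vanoni \cite{LMMV} have since proved that, on ordinary terms, it is B\"ohm tree inclusion up to possibly infinite $\eta$-reductions.

\paragraph{Two Restrictions.}
Both theorems concern head reduction, which evaluates under abstractions. For weak head reduction, which does not, it is conjectured in \cite[Sect.~10]{ALMV} that the interaction preorder is L\'evy-Longo tree inclusion. The obstacle named there is the lack of a separation theorem for this strategy.

Both theorems also concern black terms only. The preorders, however, are defined on the whole calculus, and a black program acquires white parts as soon as it is run in a white context.

\paragraph{Full Abstraction for Both Strategies.}
Our main result, Theorem~\ref{thm:main}, lifts both restrictions. For head and for weak head reduction, and for arbitrary checkers terms,
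\[
\text{interaction preorder}\;=\;\text{tree preorder}\;=\;\text{multi type preorder}.
\]
The trees are B\"ohm or L\'evy-Longo trees whose nodes record their colors and the number of interactions needed to produce them. On black terms, the head case is the theorem of \cite{ALMV} and the weak case is their conjecture.

\paragraph{Improvements.}
We prove three further results.
\begin{enumerate}
\item \emph{Weak improvement collapses on ordinary terms} (Theorem~\ref{thm:white}). It is L\'evy-Longo tree inclusion too, and white contexts suffice to test it.
\item \emph{Head improvement is a similarity on all terms} (Theorem~\ref{thm:imp}). At each node, the interactions saved must cover an explicit price for changes of color, $\eta$-reductions, and $\eta$-expansions. On black terms this is the tree characterization of \cite{LMMV}.
\item \emph{Weak improvement is hard on mixed terms} (Theorem~\ref{thm:hard}). It is coNP-hard on finite trees. Unless $\mathrm P=\mathrm{NP}$, it has no description by efficiently checkable conditions on nodes.
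\end{enumerate}
\begin{center}
\begin{tabular}{l|l|l}
 & \textsc{Interaction preorder} & \textsc{Improvement}\\\hline
head, black terms & B\"ohm trees \cite{ALMV} & up to $\eta$-reductions \cite{LMMV}\\
head, all terms & labeled B\"ohm trees (Thm.~\ref{thm:main}) & budget similarity (Thm.~\ref{thm:imp})\\
weak, black terms & L\'evy-Longo trees (Thm.~\ref{thm:main}) & L\'evy-Longo trees (Thm.~\ref{thm:white})\\
weak, all terms & labeled L\'evy-Longo trees (Thm.~\ref{thm:main}) & coNP-hard (Thm.~\ref{thm:hard})
\end{tabular}
\end{center}

\subsection*{Overview of the Proof Techniques}

\paragraph{Proof Technique 1: Delayed Tuplers.}
The B\"ohm-out technique \cite{Bohm68} substitutes tuplers for variables. A tupler is an abstraction, so the substitution erases the difference between variables and abstractions, which L\'evy-Longo trees record. We make each tupler perform $d$ interactions before it becomes an abstraction. Extracting and evaluating the argument then costs $d+1$ for $x(\lambda y.\Omega)$ and $2d+1$ for $xx$. A white context contains no interaction of its own, but it can obtain a delay by running a copy of the term under test.

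We also let the colors of the tuplers vary. The cost of visiting a node becomes a polynomial in these colors, and the node can be read from its coefficients.

\paragraph{Proof Technique 2: Multi Types.}
For the soundness of the tree preorders we follow \cite{ALMV}, with one more typing rule in the weak case. For head improvement we use a system in which only one rule has a cost, namely changing a color in a type. The number of interactions of a term is then the least cost of its typings.

\section{The Checkers Calculus}\label{sec:calculus}

\paragraph{Terms and Stacks.}
The \emph{players}, or colors, are $\circ$ and $\bullet$, ranged over by $p,q,r,s$. The opposite of $p$ is $p^\bot$. We set $\gamma(p,q)=0$ if $p=q$ and $\gamma(p,q)=1$ otherwise. Terms are taken up to $\alpha$-conversion and given by
\[
t,u,B,G,H \;::=\; x \mid \lambda_p x.t \mid t\cdot_q u .
\]
We abbreviate $t\cdot_\circ u$ and $t\cdot_\bullet u$ to $t\circ u$ and $t\bullet u$. Application associates to the left. A context $C$ is a term with one hole, and plugging $C\plug t$ may capture variables. Substitutions $t\sigma$ and $t\{x:=u\}$ avoid capture. A term or context is \emph{black} (\emph{white}) if all its constructors are. We identify ordinary $\lambda$-terms with black terms.

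A \emph{stack} $S$ is a possibly empty list of arguments $\cdot_{q_1}t_1\cdots\cdot_{q_k}t_k$, and $tS$ is $t$ applied to them. A term $yS$ is \emph{neutral}, with \emph{head variable} $y$. We set
\[
\Id_p=\lambda_px.x,\qquad \Id=\Id_\circ,\qquad \Omega=(\lambda_\circ x.x\circ x)\circ(\lambda_\circ x.x\circ x),\qquad \delta(t)=\Id_\bullet\circ t .
\]

\paragraph{Strategies and Costs.}
A \emph{weak head step}, or weak step, has the form
\[
((\lambda_px.t)\cdot_qu)S\;\to_\wk\; t\{x:=u\}S
\]
and has \emph{cost} $\gamma(p,q)$. A \emph{head step} $\to_\hd$ is a weak step under a possibly empty prefix of abstractions. Both strategies are deterministic. The weak normal forms (whnfs) are the abstractions and the neutral terms. The head normal forms (hnfs) are the neutral terms under a prefix of abstractions.

Throughout, $e\in\{\hd,\wk\}$. We write $t\Rightarrow_e^au$ for a finite sequence of $e$-steps of total cost $a$, and $t\Downarrow_e^au$ if moreover $u$ is $e$-normal. In the latter case $|t|_e=a$. If evaluation diverges, $|t|_e=\infty$. Note that $\delta(t)\Rightarrow^1_\wk t$.

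We use three standard facts. Colors do not affect which steps are possible, so these are as in the $\lambda$-calculus \cite[\S8.3]{Bar84}.
\begin{enumerate}
\item \emph{Stability}: $t\Rightarrow_e^au$ implies $t\sigma\Rightarrow_e^au\sigma$, and $t\Rightarrow_\wk^au$ implies $tS\Rightarrow_e^auS$.
\item \emph{Divergence}: $|t|_e=\infty$ implies $|t\sigma S|_e=\infty$.
\item \emph{Factorization}: the head evaluation of $t=t^0$ consists of weak evaluations $t^0\Downarrow_\wk\lambda_{p_1}x_1.t^1$, $t^1\Downarrow_\wk\lambda_{p_2}x_2.t^2$, and so on. The term $t$ has an hnf exactly when some $t^n$ evaluates weakly to a neutral term.
\end{enumerate}
The number of abstractions produced in the third fact is the \emph{order} $\mathrm{ord}(t)\in\mathbb N\cup\{\infty\}$.

\begin{definition}[Interaction preorder and improvement]\hfill
\begin{enumerate}
\item $t\leint_eu$ if, for all $C$, $|C\plug t|_e<\infty$ implies $|C\plug u|_e=|C\plug t|_e$.
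\item $t\leimp_eu$ if, for all $C$, $|C\plug u|_e\le|C\plug t|_e$.
\end{enumerate}
\end{definition}
For $e=\hd$ these are the relations of \cite{ALMV}. The first is included in the second, and they induce the same equivalence. For weak reduction one often admits only \emph{closing} contexts, which make $C\plug t$ and $C\plug u$ closed. All our separating contexts are closing, so our theorems hold under either convention.

\section{Checkers Trees}\label{sec:trees}

We present inclusion of trees as a similarity, in the style of Lassen \cite{Las99}.

\begin{notation}\label{not:hnf}
When $t$ and $u$ have hnfs, we write them as
\begin{align}
t&\Downarrow_\hd^a\; h=\lambda_{p_1}x_1\ldots\lambda_{p_n}x_n.\,y\cdot_{q_1}t_1\cdots\cdot_{q_k}t_k,\label{eq:t}\\
u&\Downarrow_\hd^b\; h'=\lambda_{p'_1}x_1\ldots\lambda_{p'_{n'}}x_{n'}.\,y'\cdot_{q'_1}u_1\cdots\cdot_{q'_{k'}}u_{k'},\label{eq:u}
\end{align}
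where $x_1,x_2,\ldots$ are distinct and not free in $t$ or $u$. We extend the lists of arguments by $t_{k+l}=x_{n+l}$ and $u_{k'+l}=x_{n'+l}$ for $l\ge1$. We write $\vec z$ for a list of the free variables of $t$ and $u$.
\end{notation}

\begin{definition}[Tree preorders]
The relation $\letree_\hd$ is the largest one such that $t\letree_\hd u$ implies one of:
\begin{itemize}
\item[(bot)] $|t|_\hd=\infty$.
\item[(H)] \eqref{eq:t} and \eqref{eq:u} hold with $a=b$, $n=n'$, $k=k'$, $\vec p=\vec p\,'$, $\vec q=\vec q\,'$, $y=y'$, and $t_j\letree_\hd u_j$ for $j\le k$.
\end{itemize}
The relation $\letree_\wk$ is the largest one such that $t\letree_\wk u$ implies one of:
\begin{itemize}
\item[(bot)] $|t|_\wk=\infty$.
\item[(abs)] $t\Downarrow_\wk^a\lambda_px.t'$ and $u\Downarrow_\wk^a\lambda_{p'}x.u'$ with $t'\letree_\wk u'$, and $p=p'$ unless $|t'|_\wk=\infty$.
\item[(neu)] $t\Downarrow_\wk^ay\cdot_{q_1}t_1\cdots\cdot_{q_k}t_k$ and $u\Downarrow_\wk^ay\cdot_{q_1}u_1\cdots\cdot_{q_k}u_k$ with $t_j\letree_\wk u_j$ for $j\le k$.
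\end{itemize}
\end{definition}

On black terms, the conditions on costs and colors always hold. The two relations are then the \emph{B\"ohm preorder} $\leB$ and the \emph{L\'evy-Longo preorder} $\leL$: the tree of $u$ arises from that of $t$ by replacing occurrences of $\bot$ with trees.

\begin{example}
The terms $\delta(\lambda_\circ x.x)$ and $\lambda_\circ x.\delta(x)$ are equivalent for $\letree_\hd$ and incomparable for $\letree_\wk$. The exception in (abs) makes $\lambda_\circ x.\Omega$ and $\lambda_\bullet x.\Omega$ equivalent. A context could see their colors only by applying them, and it would then diverge.
\end{example}

\section{Completeness, or Separating with Delayed Tuplers}\label{sec:complete}

In this section we prove that $\leint_e$ is included in $\letree_e$.

\begin{definition}[Probes]
The \emph{probe} with \emph{delay} $d\ge0$, \emph{arity} $K$, and colors $r_1,\ldots,r_K$ is
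\[
\mathsf P(d;\vec r)=\delta^d(\lambda_{r_1}w_1\ldots\lambda_{r_K}w_K.\lambda_\circ w.\,w\circ w_1\circ\cdots\circ w_K).
\]
A \emph{probing} $\theta$ is a substitution that maps every variable to a probe. A property holds \emph{for all large $\theta$} if there is $K_0$ such that it holds whenever all the probes of $\theta$ have arity at least $K_0$.
\end{definition}

Let $t$ be as in \eqref{eq:t}. Given $m\ge n$, colors $s_1,\ldots,s_m$, and a probing with $\theta(y)=\mathsf P(d;\vec r)$ of arity $K\ge\ell:=k+m-n$, define
\begin{align*}
X&=\cdot_{s_1}\theta(x_1)\cdots\cdot_{s_m}\theta(x_m),\\
R_B&=\cdot_{r_{\ell+1}}\Id\cdots\cdot_{r_K}\Id\circ(\lambda_\circ w_1\ldots\lambda_\circ w_K.B),\\
\varphi_t(\vec r,\vec s)&=a+\sum_{i=1}^n\gamma(p_i,s_i)+\sum_{j=1}^k\gamma(r_j,q_j)+\sum_{l=1}^{m-n}\gamma(r_{k+l},s_{n+l}).
\end{align*}
Here $B$ is any term in which $w_{\ell+1},\ldots,w_K$ are not free. For $u$ as in \eqref{eq:u} and $m\ge n'$, we define $\ell'$ and $\varphi_u$ in the same way.

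\begin{lemma}[Visiting a node]\label{lem:visit}\hfill
\begin{enumerate}
\item \emph{Access}: $t\theta X$ reduces weakly to $\theta(y)$ applied to $t_1\theta,\ldots,t_\ell\theta$.
\item \emph{Measure}: $|t\theta X|_\wk=|t\theta X|_\hd=d+\varphi_t(\vec r,\vec s)$.
\item \emph{Return}: $t\theta XR_B$ reduces weakly to $B\{w_j:=t_j\theta\}_{j\le\ell}$ at cost $d+\varphi_t(\vec r,\vec s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By factorization and stability, the $i$-th abstraction of $h$ is reached by weak steps and consumes $\theta(x_i)$. At cost $a+\sum_i\gamma(p_i,s_i)$ we arrive at
\[
\theta(y)\cdot_{q_1}t_1\theta\cdots\cdot_{q_k}t_k\theta\cdot_{s_{n+1}}t_{k+1}\theta\cdots\cdot_{s_m}t_\ell\theta .
\]
The probe spends $d$ on its delay. It then consumes the $\ell$ arguments, which gives the last two sums of $\varphi_t$. The result is both an abstraction and an hnf. All the steps that consume $R_B$ have cost $0$.
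\end{proof}

Suppose that $y=y'$ and $\ell=\ell'$. Then the same stack serves for both terms. For $j\le\ell$ and a closed stack $S$ we obtain the \emph{extraction equations}
\begin{equation}\label{eq:extract}
|t\theta XR_{w_jS}|_e=d+\varphi_t+|t_j\theta S|_e,\qquad
|u\theta XR_{w_jS}|_e=d+\varphi_u+|u_j\theta S|_e .
\end{equation}

The next two lemmas compare nodes. In both, $t$ and $u$ are as in \eqref{eq:t} and \eqref{eq:u}, $m\ge n,n'$, and $K\ge\ell,\ell'$. The second one is needed only for improvements.

\begin{lemma}[Reading a node from its cost]\label{lem:poly}
If $\varphi_t(\vec r,\vec s)=\varphi_u(\vec r,\vec s)$ for all $\vec r$ and $\vec s$, then $n=n'$, $k=k'$, $\vec p=\vec p\,'$, $\vec q=\vec q\,'$, and $a=b$.
\end{lemma}
\begin{proof}
Identify the colors with $\pm1$, so that $\gamma(p,q)=(1-pq)/2$. Then $\varphi_t$ is a multilinear polynomial in $\vec r,\vec s$ with linear part $-\frac12\sum_{i\le n}p_is_i-\frac12\sum_{j\le k}q_jr_j$. A multilinear polynomial is determined by its values on $\{\pm1\}^{K+m}$. Comparing linear parts gives the first four equalities, and $a=b$ follows.
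\end{proof}

\begin{lemma}[Arity test]\label{lem:arity}
If $\theta(y)=\theta(y')$ and $\ell\ne\ell'$, then there is a closed white stack $S$ with $|t\theta XS|_e<\infty$ and $|u\theta XS|_e=\infty$.
\end{lemma}
\begin{proof}
Let $S$ have $K+1$ entries. Entry $K+1-\ell$ is $Z=\lambda_\circ w_1\ldots\lambda_\circ w_{K+\ell}.\Id$, and the others are $\Omega$. A probe moves its $(K+1)$-th argument to the head. By Lemma~\ref{lem:visit}(1), for $u$ this argument is $\Omega$. For $t$ it is $Z$, which receives exactly $K+\ell$ arguments and returns $\Id$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
If $t\leint_eu$ then $t\letree_eu$.
\end{theorem}
\begin{proof}
Write $t\RR u$ if, for all large $\theta$ and all closed stacks $S$,
\[
|t\theta S|_e<\infty\quad\text{implies}\quad|u\theta S|_e=|t\theta S|_e .
\]
The closing contexts $((\lambda_\circ\vec z.\hole)\circ\theta(\vec z))S$ show that ${\leint_e}\subseteq{\RR}$. It remains to check that $\RR$ satisfies the clauses of $\letree_e$. Let $t\RR u$. We may assume $|t|_e<\infty$.

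\emph{A step common to both strategies.} Suppose that $t$ and $u$ have hnfs, and take $m=\max(n,n')$. If $y\ne y'$, then by Lemma~\ref{lem:visit}(2) increasing the delay of $\theta(y)$ changes $|t\theta X|_e$ and leaves $|u\theta X|_e$ unchanged. Hence $y=y'$, and $\varphi_t=\varphi_u$ for all colors. By Lemma~\ref{lem:poly}, the two nodes have the same shape, colors, and cost. Equations \eqref{eq:extract} now give $t_j\RR u_j$ for $j\le k$.

\emph{Case $e=\hd$.} We have $|t\theta X|_\hd<\infty$ for large $\theta$, hence $|u\theta X|_\hd<\infty$. So $u$ has an hnf, and the common step gives (H).

\emph{Case $e=\wk$.} If the whnf of $t$ is an abstraction, then $|t\theta|_\wk=|t|_\wk$ for all $\theta$. If it is neutral, then for large $\theta$ the cost $|t\theta|_\wk$ is finite and grows with the delay assigned to the head variable. In both cases $|u\theta|_\wk$ is finite, so $u$ has a whnf. The same alternative applies to $u$, so the two whnfs are of the same kind. If they are neutral, the common step gives (neu).

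Otherwise $t\Downarrow^a_\wk\lambda_px.t'$ and $u\Downarrow^b_\wk\lambda_{p'}x.u'$, and the empty stack gives $a=b$. If $|t'|_\wk=\infty$, then $t'\RR u'$ holds vacuously and we have (abs). If not, we use that for every color $s$
\[
|(t\theta\cdot_s\theta(x))S|_\wk=a+\gamma(p,s)+|t'\theta S|_\wk,\qquad
|(u\theta\cdot_s\theta(x))S|_\wk=a+\gamma(p',s)+|u'\theta S|_\wk .
\]
For empty $S$ and large $\theta$, these costs are finite and equal. So $\gamma(p,s)-\gamma(p',s)$ does not depend on $s$, which forces $p=p'$. For general $S$, the same equations give $t'\RR u'$.
\end{proof}

\section{Soundness, via Multi Types}\label{sec:types}

\paragraph{The Type Systems.}
\emph{Linear types} are $L::=\mathsf A\mid M\to^{pq}L$. \emph{Multi types} $M,N$ are finite multisets of linear types, and $\zero$ is the empty one. An environment $\Gamma$ maps variables to multi types, almost all equal to $\zero$. We write $+$ for multiset union. The system $\vdash_\hd$ of \cite{ALMV} has the rules
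\begin{gather*}
\frac{}{x:[L]\vdash^0x:L}\,\mathsf{ax}\qquad
\frac{(\Gamma_i\vdash^{\kappa_i}t:L_i)_{i\in I}\quad I\text{ finite}}{\sum_i\Gamma_i\vdash^{\sum_i\kappa_i}t:[L_i]_{i\in I}}\,\mathsf{many}\\[6pt]
\frac{\Gamma,x:M\vdash^\kappa t:L}{\Gamma\vdash^\kappa\lambda_px.t:M\to^{pq}L}\,\lambda\qquad
\frac{\Gamma\vdash^\kappa t:M\to^{pq}L\qquad\Gamma'\vdash^{\kappa'}u:M}{\Gamma+\Gamma'\vdash^{\kappa+\kappa'+\gamma(p,q)}t\cdot_qu:L}\,@
\end{gather*}
The system $\vdash_\wk$ also has the usual axiom for weak evaluation (see \cite{BKV17}):
\[
\frac{}{\vdash^0\lambda_px.t:\mathsf A}\,\lambda_0
\]
We call $\kappa$ the \emph{index}. The \emph{size} of a derivation is its number of rules $\lambda$ and $@$. In a derivable judgment, the environment is $\zero$ outside the free variables of the term. We write $t\letyp_eu$ if $\Gamma\vdash_e^\kappa t:L$ always implies $\Gamma\vdash_e^\kappa u:L$.

\begin{lemma}[Substitution and anti-substitution]\label{lem:subst}
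The judgment $\Gamma\vdash_e^\kappa t\{x:=u\}:L$ has a derivation of size $i$ if and only if, for some $M$, there are derivations of $\Gamma_1,x:M\vdash_e^{\kappa_1}t:L$ and $\Gamma_2\vdash_e^{\kappa_2}u:M$ of total size $i$, with $\Gamma=\Gamma_1+\Gamma_2$ and $\kappa=\kappa_1+\kappa_2$.
\end{lemma}
\begin{proof}
($\Leftarrow$) The elements of $M$ correspond bijectively to the axioms for $x$ in the first derivation, and to the premises of the final rule $\mathsf{many}$ in the second. Put each premise in place of its axiom.

($\Rightarrow$) By induction on the derivation, for linear and multi types together. If $t=x$ and the type is linear, take $M=[L]$ and an axiom. Otherwise the last rule can be used for $t$ as well. Apply the induction hypothesis to its premises and merge the resulting derivations for $u$. If there are no premises, take $M=\zero$.
\end{proof}

\begin{proposition}[Subject reduction and expansion]\label{prop:subject}
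Let $t\to_et'$ be a step of cost $g$. Then $\Gamma\vdash_e^\kappa t:L$ if and only if $\Gamma\vdash_e^{\kappa-g}t':L$. From left to right, the size decreases.
\end{proposition}
\begin{proof}
Rule $\lambda_0$ exists only for $e=\wk$, where the redex is not under an abstraction. So the redex in $t$ is typed by exactly one subderivation, and so is its contractum in $t'$. The abstraction of the redex needs an arrow type, hence the redex is typed by a rule $\lambda$ followed by a rule $@$. These add $g$ to the index and $2$ to the size. Conclude by Lemma~\ref{lem:subst}.
\end{proof}

A type is \emph{flat} if it has the form $\zero\to^{q_1q_1}\cdots\zero\to^{q_kq_k}\mathsf A$ with $k\ge0$. Let $L=M_1\to\cdots\to M_n\to\mathsf A$, with any colors on the arrows. The pair $(\Gamma,L)$ is \emph{$\hd$-tight} if all elements of the $M_i$ and of the $\Gamma(x)$ are flat. It is \emph{$\wk$-tight} if moreover $L=\mathsf A$.

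\begin{proposition}[Adequacy]\label{prop:adequacy}\hfill
\begin{enumerate}
\item \emph{Termination}: if $\Gamma\vdash^\kappa_et:L$ then $|t|_e<\infty$.
\item \emph{Exact cost}: for $\kappa\in\mathbb N$, $|t|_e=\kappa$ if and only if $\Gamma\vdash_e^\kappa t:L$ for some $e$-tight $(\Gamma,L)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Point 1 holds because sizes decrease along evaluation. For Point 2, by Proposition~\ref{prop:subject} it is enough to show that every $e$-normal form has a tight typing, and that all its tight typings have index $0$.

If $e=\wk$, an abstraction gets type $\mathsf A$ by $\lambda_0$ and in no other way. In the remaining cases, give the head variable the flat type that matches the colors of its applications, type the arguments with $\zero$, and apply rule $\lambda$ to the prefix. This typing is tight. Conversely, in any tight typing the head variable has a flat type. Its arguments are then typed with $\zero$, and its applications add nothing to the index.
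\end{proof}

\begin{proposition}\label{prop:treetyp}
If $t\letree_eu$ then $t\letyp_eu$.
\end{proposition}
\begin{proof}
By induction on the size of a derivation of $\Gamma\vdash_e^\kappa t:L$, for all related pairs at once. Since $t$ is typable, (bot) does not apply, and $t$ and $u$ reach their normal forms at the same cost $a$. By Proposition~\ref{prop:subject}, the normal form of $t$ has a derivation with environment $\Gamma$, type $L$, index $\kappa-a$, and no greater size. By the same proposition, it is enough to give this typing to the normal form of $u$.

In cases (H) and (neu), every subderivation that gives a linear type to an argument $t_j$ is smaller. Replace it with one for $u_j$, by the induction hypothesis. In case (abs), a final rule $\lambda_0$ types $\lambda_{p'}x.u'$ too. A final rule $\lambda$ has a smaller premise typing $t'$. Then $|t'|_\wk<\infty$, so $p=p'$, and the induction hypothesis applies to $t'$ and $u'$.
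\end{proof}

\begin{theorem}[Tree and type characterizations]\label{thm:main}
For $e\in\{\hd,\wk\}$, the preorders $\letree_e$, $\letyp_e$, and $\leint_e$ coincide on all checkers terms. In particular, on ordinary $\lambda$-terms the weak head interaction preorder is the L\'evy-Longo preorder $\leL$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:complete} and Proposition~\ref{prop:treetyp}, only ${\letyp_e}\subseteq{\leint_e}$ is left. Let $t\letyp_eu$ and $|C\plug t|_e=\kappa<\infty$. Take a tight derivation for $C\plug t$, and replace each subderivation for the occurrence of $t$ with one for $u$. The result is a tight derivation of index $\kappa$ for $C\plug u$, so $|C\plug u|_e=\kappa$.
\end{proof}

The same replacement argument gives a fact that we use repeatedly.

\begin{corollary}[Common reducts]\label{cor:reduct}
If $t\Rightarrow_\wk^aB$ and $u\Rightarrow_\wk^bB$ with $a\ge b$, then $t\leimp_eu$. If $a=b$, exchanging $t$ and $u$ anywhere in a term does not change its cost.
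\end{corollary}
\begin{proof}
By Proposition~\ref{prop:subject}, a typing of $t$ with index $\kappa$ is a typing of $u$ with index $\kappa-a+b$. Use this inside a tight derivation.
\end{proof}

\section{Weak Improvement and White Contexts}\label{sec:white}

In this section $t$ and $u$ are black, and $|\cdot|$ is $|\cdot|_\wk$. The contexts of Section~\ref{sec:complete} use both colors, and they may make either term the more expensive one. We show that if $t\not\leL u$, then a \emph{white} context makes $u$ \emph{more} expensive than $t$.

For $c\ge0$, a term, stack, or probing is \emph{$c$-white} if it is built from variables, white constructors, and the operation $\delta^c$. Thus $0$-white means white. Write $t\RR_cu$ if $|u\theta S|\le|t\theta S|$ for all large $c$-white $\theta$ and all closed $c$-white $S$. Clearly ${\RR_c}\subseteq{\RR_0}$. If $\vec r$ and $\vec s$ are white, then $\varphi_t=n+k$ for every $m\ge n$.

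\begin{lemma}[Without delays]\label{lem:nodelay}
If $t\RR_0u$ and $t$ has an hnf, then $u$ has an hnf, with $n'-k'=n-k$ and $n'\le n$.
\end{lemma}
\begin{proof}
Given $m\ge n$, take $\vec s$ white, and let $\theta$ map all variables to one white probe of large enough arity. Then $|u\theta X|\le|t\theta X|=n+k$. If $u$ has no hnf, then by factorization $u\theta X$ either diverges or spends an interaction on each of the $m$ arguments. This is impossible for $m>n+k$, so $u$ has an hnf. For $m\ge n,n'$, Lemma~\ref{lem:arity} gives $\ell=\ell'$, that is, $n'-k'=n-k$. Lemma~\ref{lem:visit}(2) gives $n'+k'\le n+k$. Hence $n'\le n$.
\end{proof}

\begin{lemma}[With delays]\label{lem:delay}
If $c\ge1$ and $t\RR_cu$, then $t\leL u$.
\end{lemma}
\begin{proof}
We check the clauses of $\leL$ for $\RR_c$. If $t$ has a whnf, then $|t\theta|<\infty$ for large $\theta$, so $u$ has a whnf.

Suppose that $t$ evaluates to $\lambda_\bullet x.t'$. Then $|u\theta|\le|t\theta|=0$ even when all delays are $c$. So the whnf of $u$ is an abstraction $\lambda_\bullet x.u'$. A white application to $\theta(x)$ costs $1$ on both sides, hence $t'\RR_cu'$.

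Suppose that $t$ evaluates to a neutral term with $k$ arguments. By Lemma~\ref{lem:nodelay}, so does $u$. If $y\ne y'$, give delay $0$ to $y$ and delay $c$ to $y'$. Then $|u\theta|=k+c>k=|t\theta|$, a contradiction. So $y=y'$. Equations \eqref{eq:extract} with $m=0$ give $t_j\RR_cu_j$, because $R_{w_jS}$ is $c$-white when $\theta$ and $S$ are.
\end{proof}

\begin{theorem}[Weak preorders on ordinary terms]\label{thm:white}
For ordinary terms $t$ and $u$, the following are equivalent:
\begin{enumerate}
\item $t\leL u$;
\item $t\leint_\wk u$;
\item $t\leimp_\wk u$;
\item $|C\plug u|_\wk\le|C\plug t|_\wk$ for all closing white contexts $C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)\Rightarrow(4)$ is immediate. Assume (4). Then $|u\sigma S|\le|t\sigma S|$ for all closed white $\sigma$ and $S$. In particular $t\RR_0u$.

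\emph{Comparing the roots.} Substitute $\Omega$ for all free variables of a term and apply it to $m$ copies of $\Omega$. By factorization, the result converges exactly when $m$ is less than the order of the term. Hence $\mathrm{ord}(t)\le\mathrm{ord}(u)$.

If $t$ has no hnf, its tree is a chain of abstractions that is infinite or ends in $\bot$, and the inequality of orders gives $t\leL u$. If $t$ has an hnf, the inequality and Lemma~\ref{lem:nodelay} give $n'=n$ and $k'=k$. If $n+k=0$, the hnfs are $y$ and $y'$. Substituting $\Id$ for $y$ and $\Omega$ for the other variables shows that $y=y'$, so $t\leL u$. We may therefore assume $c:=n+k\ge1$.

\emph{Borrowing a delay.} Let $\hat t=\lambda_\circ\vec z.t$ and $\hat u=\lambda_\circ\vec z.u$, and let $f$ be a fresh variable. For a term $B$ and fresh $w_1,\ldots,w_k$, put
\[
\Delta(B)=f\circ E\circ\cdots\circ E,\qquad E=\lambda_\circ w_1\ldots\lambda_\circ w_k.B,
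\]
with one copy of $E$ for each variable in $\vec z$ and $n$ further copies. Substitute $\hat t$ for $f$ and evaluate. The variables $\vec z$ receive $E$ at no cost, and $x_1,\ldots,x_n$ receive $E$ at cost $n$. So the head variable becomes $E$, which erases its $k$ arguments at cost $k$. Thus
\[
\Delta(B)\{f:=\hat t\}\Rightarrow_\wk^cB\{f:=\hat t\},
\]
and the same holds for $\hat u$, with the same $c$.

Let $\theta$ and $S$ be closed and $c$-white. Replace every $\delta^c$ in them by $\Delta$, from the inside out. This gives white $\theta^*$ and $S^*$ with at most $f$ free. The context
\[
C=\bigl(\lambda_\circ f.\,(f\circ\theta^*(\vec z))S^*\bigr)\circ(\lambda_\circ\vec z.\hole)
\]
is white and closing. After the first step of $C\plug t$ or $C\plug u$, Corollary~\ref{cor:reduct} lets us turn each $\Delta$ back into $\delta^c$ without changing the cost. So $|C\plug t|=|t\theta S|$ and $|C\plug u|=|u\theta S|$. Therefore $t\RR_cu$, and Lemma~\ref{lem:delay} gives $t\leL u$.
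\end{proof}

\section{Head Improvement on All Checkers Terms}\label{sec:imp}

A mixed term may perform interactions before it produces a node. An improvement can spend these interactions on changing the node. We now determine the exact price of such changes.

\begin{definition}[Budget similarity]
For $h$ and $h'$ as in Notation~\ref{not:hnf} with $n-k=n'-k'$, let
\begin{align*}
D(h,h')={}&\sum_{i\le\min(n,n')}\gamma(p_i,p'_i)+\sum_{j\le\min(k,k')}\gamma(q_j,q'_j)\\
&+\sum_{l=1}^{n-n'}\gamma(p_{n'+l},q_{k'+l})+\sum_{l=1}^{n'-n}\bigl(2-\gamma(p'_{n+l},q'_{k+l})\bigr),
\end{align*}
where at least one of the last two sums is empty. The relation $\lebud$ is the largest one such that $t\lebud u$ implies one of:
\begin{itemize}
\item[(bot)] $|t|_\hd=\infty$.
\item[(bud)] \eqref{eq:t} and \eqref{eq:u} hold with $y=y'$, $n-k=n'-k'$, $a\ge b+D(h,h')$, and $t_j\lebud u_j$ for $j\le\max(k,k')$.
\end{itemize}
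\end{definition}

On black terms we have $a=b=0$ and $D=2\max(0,n'-n)$. Clause (bud) then allows $\eta$-reductions and forbids $\eta$-expansions, which gives the tree preorder of \cite{BMR18,LMMV}.

\begin{example}
We have $\delta^2(x)\lebud\lambda_\bullet y.x\bullet y$, and one $\delta$ is not enough. Conversely $\lambda_\bullet y.x\circ y\not\lebud x$, so an $\eta$-reduction that mixes colors has a price too.
\end{example}

\paragraph{From Improvement to Budgets.}
A loss at some node could be hidden by savings on the path to it. To rule this out we visit the node many times. Accordingly, the coinductive relation tolerates an additive constant.

\begin{proposition}\label{prop:impbud}
If $t\leimp_\hd u$ then $t\lebud u$.
\end{proposition}
\begin{proof}
A \emph{test} is a term $G$ with at most one free variable $v$, and $G[B]$ stands for $G\{v:=B\}$. Write $t\RR u$ if there is $c\in\mathbb N$ such that, for all large $\theta$ and all tests $G$,
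\[
|G[u\theta]|_\hd\le|G[t\theta]|_\hd+c .
\]
The contexts $(\lambda_\circ v.G)\circ((\lambda_\circ\vec z.\hole)\circ\theta(\vec z))$ and Corollary~\ref{cor:reduct} show that ${\leimp_\hd}\subseteq{\RR}$.

Let $t\RR u$ and suppose that $t$ has an hnf. The test $vX$ shows that $u$ has one too. Take $m=\max(n,n')$. If $y\ne y'$, increasing the delay of $\theta(y')$ makes $|u\theta X|_\hd$ unbounded while $|t\theta X|_\hd$ stays fixed. So $y=y'$. By Lemma~\ref{lem:arity} we have $\ell=\ell'$. Hence $n-k=n'-k'$ and $\ell=\max(k,k')$.

\emph{The arguments.} For $j\le\ell$ and a test $G$, consider the test $vXR_{G[w_j]}$. By Lemma~\ref{lem:visit}(3),
\[
d+\varphi_u+|G[u_j\theta]|_\hd\le d+\varphi_t+|G[t_j\theta]|_\hd+c .
\]
Since $\varphi_t\le a+m+k$ for every $\theta$, we obtain $t_j\RR u_j$.

\emph{The budget.} Let $G_0=\Id$ and $G_{i+1}=vXR_{G_i}$. By Lemma~\ref{lem:visit}(3), the test $G_i$ gives $i(d+\varphi_u)\le i(d+\varphi_t)+c$. As $i$ is arbitrary, $\varphi_u\le\varphi_t$ for all $\vec r,\vec s$. Now $\varphi_u-\varphi_t$ is $b-a$ plus the summands in the following table, where subscripts are omitted.
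\[
\begin{array}{l|l|l}
\text{position}&\text{summand}&\text{maximum over }r,s\\\hline
\text{abstraction of both }h,h'&\gamma(p',s)-\gamma(p,s)&\gamma(p,p')\\
\text{application of both }h,h'&\gamma(r,q')-\gamma(r,q)&\gamma(q,q')\\
\text{extra pair in }h&\gamma(r,s)-\gamma(p,s)-\gamma(r,q)&\gamma(p,q)\\
\text{extra pair in }h'&\gamma(p',s)+\gamma(r,q')-\gamma(r,s)&2-\gamma(p',q')
\end{array}
\]
Different summands involve different entries of $\vec r$ and $\vec s$, so they can be maximized independently. Thus $b-a+D(h,h')=\max(\varphi_u-\varphi_t)\le0$.
\end{proof}

\paragraph{Types with Repainting.}
For the converse we use a second type system. A linear type is now an infinite sequence of pairs $(M_i,p_i)$, where $M_i$ is a finite multiset of linear types and $p_i$ is a color, such that almost all pairs are $(\zero,\bullet)$. The definition is inductive. We write $M\to^pL$ for the sequence $L$ with $(M,p)$ put in front. Every linear type has this form in exactly one way.

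A \emph{repainting} $L\sim L'$ changes one color, at any depth. Formally, $\sim$ is the least relation such that $(M\to^pL)\sim(M\to^{p^\bot}L)$ and, whenever $L_1\sim L_2$,
\[
(M\to^pL_1)\sim(M\to^pL_2)\qquad\text{and}\qquad\bigl((M+[L_1])\to^pL\bigr)\sim\bigl((M+[L_2])\to^pL\bigr).
\]
It is symmetric. The system $\Vdash$ has the rules $\mathsf{ax}$, $\mathsf{many}$, and
\[
\frac{\Gamma,x:M\Vdash^\kappa t:L}{\Gamma\Vdash^\kappa\lambda_px.t:M\to^pL}\,\lambda\quad\
\frac{\Gamma\Vdash^\kappa t:M\to^qL\quad\Gamma'\Vdash^{\kappa'}u:M}{\Gamma+\Gamma'\Vdash^{\kappa+\kappa'}t\cdot_qu:L}\,@\quad\
\frac{\Gamma\Vdash^\kappa t:L\quad L\sim L'}{\Gamma\Vdash^{\kappa+1}t:L'}\,\mathsf{paint}
\]
Size still counts only the rules $\lambda$ and $@$. Lemma~\ref{lem:subst} holds for $\Vdash$ with the same proof. We write $\Vdash^{\le\kappa}$ for derivability with index at most $\kappa$. We write $t\lepnt u$ if $\Gamma\Vdash^\kappa t:L$ always implies $\Gamma\Vdash^{\le\kappa}u:L$.

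\begin{proposition}\label{prop:paint}\hfill
\begin{enumerate}
\item \emph{Inversion}: a derivation of $\Gamma\Vdash^\kappa\lambda_px.B:M\to^qL$ yields a smaller one of $\Gamma,x:M\Vdash^{\le\kappa-\gamma(p,q)}B:L$.
\item \emph{Subject reduction}: if $t\to_\hd t'$ has cost $g$, a derivation of $\Gamma\Vdash^\kappa t:L$ yields a smaller one of $\Gamma\Vdash^{\le\kappa-g}t':L$.
\item \emph{Subject expansion}: if $t\to_\hd t'$ has cost $g$ and $\Gamma\Vdash^\kappa t':L$, then $\Gamma\Vdash^{\kappa+g}t:L$.
\item \emph{Least cost}: $|t|_\hd$ is the least index of a linear typing of $t$, or $\infty$ if there is none.
\end{enumerate}
\end{proposition}
\begin{proof}\hfill
\begin{enumerate}
\item By induction on the number of final rules $\mathsf{paint}$. If there is none, then $q=p$ and we take the premise. Otherwise apply the induction hypothesis to the premise of the last one, and consider what it repaints.
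\begin{itemize}
\item If it changes $q^\bot$ to $q$, use $\gamma(p,q)\le\gamma(p,q^\bot)+1$.
\item If it changes the result type, apply $\mathsf{paint}$ to the typing of $B$.
\item If it changes an element $L_1$ of the multiset to $L_2$, replace the corresponding axiom $x:[L_1]\Vdash^0x:L_1$ with a derivation of $x:[L_2]\Vdash^1x:L_1$.
\end{itemize}
\item The redex is typed by exactly one rule $@$. Apply Point 1 to its left premise, and then Lemma~\ref{lem:subst}.
\item Apply Lemma~\ref{lem:subst} to the typing of the contractum. Type the redex with $\lambda$, then $\mathsf{paint}$ if $g=1$, then $@$.
\item By Point 2, a term with a typing of index $\kappa$ terminates at cost at most $\kappa$. An hnf has a typing of index $0$, in which the head variable has type $\zero\to^{q_1}\cdots\zero\to^{q_k}L$ for an arbitrary $L$. By Point 3, a terminating $t$ has a typing of index $|t|_\hd$.\qedhere
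\end{enumerate}
\end{proof}

The prices in $D$ are realized by three transformations of derivations.

\begin{lemma}[Moves]\label{lem:moves}\hfill
\begin{enumerate}
\item \emph{Change of color}: if $\Gamma\Vdash^\kappa B:L$ and $B'$ is $B$ with the color of its root constructor changed, then $\Gamma\Vdash^{\kappa+1}B':L$.
\item \emph{$\eta$-reduction}: if $\Gamma\Vdash^\kappa\lambda_px.B\cdot_qx:L$ and $x$ is not free in $B$, then $\Gamma\Vdash^{\kappa+\gamma(p,q)}B:L$.
\item \emph{$\eta$-expansion}: if $\Gamma\Vdash^\kappa B:L$ and $\Gamma(x)=\zero$, then $\Gamma\Vdash^{\le\kappa+2-\gamma(p,q)}\lambda_px.B\cdot_qx:L$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Points 1 and 2 we may assume that the last rule is not $\mathsf{paint}$, since final repaintings can be performed again at the end.
\begin{enumerate}
\item Repaint the outer arrow after rule $\lambda$, or in the left premise of rule $@$.
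\item Here $L=M\to^pL_0$. The body is typed by a rule $@$ with premises $\Gamma\Vdash^{\kappa_1}B:N\to^qL_1$ and $x:M\Vdash^{\kappa_2}x:N$, followed by $\kappa_3$ repaintings from $L_1$ to $L_0$, where $\kappa=\kappa_1+\kappa_2+\kappa_3$. The second premise shows that $\kappa_2$ repaintings of elements turn $N$ into $M$. So $\kappa_2+\kappa_3+\gamma(p,q)$ repaintings turn the type of $B$ into $L$.
\item Write $L=M\to^rL_0$. Repaint $r$ to $q$, apply to $x:M\Vdash^0x:M$, abstract, and repaint $p$ to $r$. This adds $\gamma(r,q)+\gamma(p,r)$, which is $1$ if $p\ne q$ and at most $2$ otherwise.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:budpnt}
If $t\lebud u$ then $t\lepnt u$.
\end{proposition}
\begin{proof}
By induction on the size of a derivation of $\Gamma\Vdash^\kappa t:L$. As $t$ is typable, (bud) applies. Subject reduction gives a derivation of $\Gamma\Vdash^{\le\kappa-a}h:L$ of no greater size. Its subderivations for $t_1,\ldots,t_k$ are smaller. By the induction hypothesis we replace them with derivations for $u_1,\ldots,u_k$, keeping environments and types. This gives
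\[
\Gamma\Vdash^{\le\kappa-a}\lambda_{p_1}x_1\ldots\lambda_{p_n}x_n.\,y\cdot_{q_1}u_1\cdots\cdot_{q_k}u_k:L .
\]
Each subterm on the path from the root to $y$ is typed exactly once. We can thus apply Lemma~\ref{lem:moves} to such subterms, and the increases of the index add up.

If $n>n'$, the last $n-n'$ arguments are $x_{n'+1},\ldots,x_n$. These variables are not free in $y,u_1,\ldots,u_{k'}$. We remove them with $n-n'$ $\eta$-reductions, from the inside out.

If $n<n'$, we $\eta$-expand the body successively with $x_{n+1},\ldots,x_{n'}$, using the colors of $h'$. The side condition holds because the environment of the body is still that of the body of $h$. Each new argument satisfies $x_{n+l}\lebud u_{k+l}$. A variable has no budget, and every $\eta$-expansion has a positive price, so $u_{k+l}\Downarrow_\hd^0x_{n+l}$. By subject expansion we can replace the argument $x_{n+l}$ with $u_{k+l}$ at no cost.

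Finally, we change the colors that differ from those of $h'$. The moves add at most $D(h,h')$ to the index, and the typed term is now $h'$. Subject expansion gives $\Gamma\Vdash^{\le\kappa-a+D(h,h')+b}u:L$, and this bound is at most $\kappa$.
\end{proof}

\begin{theorem}[Tree and type characterizations of head improvement]\label{thm:imp}
The preorders $\lebud$, $\lepnt$, and $\leimp_\hd$ coincide on all checkers terms.
\end{theorem}
\begin{proof}
If $t\lepnt u$ then $C\plug t\lepnt C\plug u$, by replacing subderivations. So $|C\plug u|_\hd\le|C\plug t|_\hd$ by Proposition~\ref{prop:paint}(4). The other two inclusions are Propositions~\ref{prop:impbud} and~\ref{prop:budpnt}.
\end{proof}

\section{Weak Improvement on Mixed Terms Is Hard}\label{sec:hard}

One might expect a weak version of Theorem~\ref{thm:imp}. Its proof, however, visits a node many times, and a terminating weak evaluation can visit $V=\lambda_\circ x.\Omega$ at most once. A loss at $V$ can therefore be covered by a saving anywhere on the path to it. Whether a context can avoid all such savings turns out to be a satisfiability problem.

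In this section $|\cdot|$ is $|\cdot|_\wk$. We write $G[B]$ for $G\{v:=B\}$, where $G$ is now any term and $v$ is a reserved variable, and similarly $S[B]$ for stacks. Let $t\preceq u$ mean that $|G[u]|\le|G[t]|$ for all $G$. This preorder is preserved by every $G[-]$. It contains $\leimp_\wk$, as shown by the contexts $(\lambda_\circ v.G)\circ\hole$. By stability,
\begin{equation}\label{eq:first}
\text{if }G\Downarrow_\wk^gvS\text{ then }|G[B]|=g+|B\,S[B]|,\text{ and otherwise }|G[B]|\text{ does not depend on }B.
\end{equation}

\begin{lemma}\label{lem:weaklaws}\hfill
\begin{enumerate}
\item \emph{Neutral terms}: if $t$ and $u$ evaluate to neutral terms and $|u|\le|t|$, then $t\preceq u$.
\item \emph{Postponing a delay}: $\delta(H[V])\preceq H[\delta(V)]$ for every $H$.
\item \emph{From instances to contexts}: if $t$ has the form $\delta(t')$ and $t\sigma\preceq u\sigma$ for all substitutions $\sigma$, then $t\leimp_\wk u$.
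\end{enumerate}
\end{lemma}
\begin{proof}\hfill
\begin{enumerate}
\item This follows from \eqref{eq:first}, since a neutral term remains neutral when applied to a stack.
\item The term $VS$ diverges for nonempty $S$. So \eqref{eq:first} gives $|J[\delta(V)]|\le|J[V]|+1$ for every term $J$. Put $B=H[V]$. Taking $J=G[H]$ gives $|G[H[\delta(V)]]|\le|G[B]|+1$. By \eqref{eq:first} we may assume that $G\Downarrow^g_\wk vS$. Since $\delta(B)\preceq B$ by Corollary~\ref{cor:reduct},
\[
|G[\delta(B)]|=g+1+|B\,S[\delta(B)]|\ge g+1+|B\,S[B]|=|G[B]|+1 .
\]
\item Extend the syntax with a constructor $\square(\vec B)$ that has one argument for each variable in $\vec z$. For an extended term $J$, let $J^t$ be obtained by replacing each $\square(\vec B)$ with $t\{\vec z:=\vec B\}$, from the inside out. Define $J^u$ likewise. Both maps commute with substitution, and they send $C\plug{\square(\vec z)}$ to $C\plug t$ and $C\plug u$.

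We prove $|J^u|\le|J^t|$ by induction on the number of steps in the evaluation of $J^t$, which we may assume finite. If $J$ is an abstraction or is neutral, both costs are $0$. If $J$ has a weak head redex, contract it and use the induction hypothesis. Otherwise $J=\square(\vec B)S$. Put $J_1=t\{\vec z:=\vec B\}S$. Then $J_1^t=J^t$, and $J_1$ has a weak head redex because $t=\delta(t')$. By the previous case $|J_1^u|\le|J^t|$. The hypothesis with $\sigma=\{\vec z:=\vec B^u\}$ gives $|J^u|\le|J_1^u|$.\qedhere
\end{enumerate}
\end{proof}

\begin{example}
By Points 2 and 3, $\delta(x\circ V)\leimp_\wk x\circ\delta(V)$, although $V\not\leimp_\wk\delta(V)$. So $\leimp_\wk$ does not pass from whnfs to their arguments, and it is not a normal form similarity.
\end{example}

Call a term \emph{explicit} if it is generated by
\[
E::=\Omega\mid\delta(E)\mid\lambda_px.E\mid y\cdot_{q_1}E_1\cdots\cdot_{q_k}E_k\quad(k\ge0).
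\]
An explicit term is a notation for a finite labeled tree. By Theorems~\ref{thm:main} and~\ref{thm:imp}, the relations $\leint_\hd$, $\leint_\wk$, and $\leimp_\hd$ are decided on explicit terms in polynomial time, by a simultaneous traversal.

\begin{theorem}[Hardness]\label{thm:hard}
The relation $\leimp_\wk$ on explicit terms is coNP-hard.
\end{theorem}
\begin{proof}
Let $\Phi$ be a conjunction of clauses with three literals each. We build, in polynomial time, explicit terms $t$ and $u$ such that $t\leimp_\wk u$ if and only if $\Phi$ is unsatisfiable. Constructors without a color are white.

\emph{The construction.} Let $\Tr=\lambda w_1w_2.w_1$ and $\Fa=\lambda w_1w_2.w_2$. Take a variable $y_i$ for each propositional variable and a variable $x_j$ for each clause. Encode the positive literal of $y_i$ as $y_i\Tr\Omega$ and the negative one as $y_i\Omega\Tr$. Let $B_{j1},B_{j2},B_{j3}$ encode the literals of clause $j$. Let $(Q_1,q_1),\ldots,(Q_m,q_m)$ list, for all $i$ and $j$, the pairs
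\[
(y_i\Tr\Tr,\circ),\qquad(y_i\Fa\Fa,\bullet),\qquad(x_jB_{j1}B_{j2}B_{j3},\circ),\qquad(x_j\Fa\Fa\Fa,\bullet).
\]
Define
\begin{align*}
T_l(H)&=\delta(Q_l\cdot_{q_l}H),& t&=T_1(\cdots T_m(V)\cdots),\\
U_l(H)&=Q_l\cdot_{q_l^\bot}H,& u&=U_1(\cdots U_m(\delta(V))\cdots).
\end{align*}
We write $T_l^\sigma$ and $U_l^\sigma$ when $Q_l$ is replaced by $Q_l\sigma$. A substitution $\sigma$ \emph{fits} $l$ if $Q_l\sigma$ evaluates to an abstraction of color $q_l$.

\emph{If $\Phi$ is satisfiable then $t\not\leimp_\wk u$.} Fix a satisfying assignment. Let $\sigma(y_i)=\lambda w_1w_2.w_g\Id_\circ\Id_\bullet$, with $g=1$ if $y_i$ is true and $g=2$ otherwise. The code of a true literal then evaluates to $\Id_\circ$. Let $\sigma(x_j)=\lambda w_1w_2w_3.w_g(\Tr\Id_\circ)\Id_\bullet$, where $g$ is the position of a true literal of clause $j$. In each of the four cases $Q_l\sigma\Downarrow_\wk^0\Id_{q_l}$. So $T_l^\sigma(H)$ and $U_l^\sigma(H)$ both reduce to $H$ at cost $1$. Hence $|t\sigma|=m$ and $|u\sigma|=m+1$.

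\emph{If some $\sigma$ fits every $l$ then $\Phi$ is satisfiable.} Evaluate $\sigma(y_i)w_1w_2$ with $w_1,w_2$ fresh. Two of its instances evaluate to abstractions of different colors. By stability, it must evaluate to a neutral term with head variable $w_1$ or $w_2$. Make $y_i$ true in the first case and false in the second. Under $\sigma$, the code of a false literal brings $\Omega$ to the head and diverges.

For the same reason, $\sigma(x_j)w_1w_2w_3$ evaluates to a neutral term with some head variable $w_g$. As $(x_jB_{j1}B_{j2}B_{j3})\sigma$ converges, so does $B_{jg}\sigma$. Hence clause $j$ has a true literal.

\emph{If $\Phi$ is unsatisfiable then $t\leimp_\wk u$.} Let $\sigma$ be any substitution. We claim that $T_l^\sigma(H)\preceq U_l^\sigma(H)$ for all $l$ and $H$, and that $T_l^\sigma(H)\preceq\delta(U_l^\sigma(H))$ if $\sigma$ does not fit $l$. There are three cases.
\begin{itemize}
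\item If $Q_l\sigma$ diverges then so does $T_l^\sigma(H)$, which is below every term by Theorem~\ref{thm:main}.
\item If $Q_l\sigma$ evaluates to a neutral term, use Lemma~\ref{lem:weaklaws}(1).
\item If $Q_l\sigma\Downarrow_\wk^a\lambda_rx.B$, then $T_l^\sigma(H)$ and $U_l^\sigma(H)$ reduce to $B\{x:=H\}$ at costs $a+1+\gamma(r,q_l)$ and $a+1-\gamma(r,q_l)$. Use Corollary~\ref{cor:reduct}.
\end{itemize}
By the previous part, $\sigma$ does not fit some $l$. The claim and Lemma~\ref{lem:weaklaws}(2) give
\[
t\sigma\;\preceq\;U_1^\sigma\bigl(\cdots\delta\bigl(U_l^\sigma(\cdots U_m^\sigma(V)\cdots)\bigr)\cdots\bigr)\;\preceq\;u\sigma .
\]
Lemma~\ref{lem:weaklaws}(3) concludes the proof.
\end{proof}

\section{Related Work}

\paragraph{Interaction Equivalence and Improvement.}
The calculus, the head preorders, the system $\vdash_\hd$, and the route from trees to contexts through types all come from \cite{ALMV}. Section~\ref{sec:types} is a direct adaptation of their argument. Their B\"ohm-out uses white tuplers without delays, and relies on the Hyland--Wadsworth theorem for differences that are not due to $\eta$.

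The idea of comparing typings up to changes of color, and the word \emph{repainting}, are from \cite{LMMV}. There, repainting is a transformation of typings, used to prove that a preorder on interpretations is compositional. In Section~\ref{sec:imp} it is a symmetric typing rule, which makes compositionality immediate.

\paragraph{L\'evy-Longo Trees.}
Earlier observational characterizations extend the $\lambda$-calculus. Sangiorgi \cite{San94} uses the $\pi$-calculus or non-determinism, Boudol and Laneve \cite{BL96} use arguments of limited availability, and Dezani-Ciancaglini, Tiuryn, and Urzyczyn \cite{DTU99} use parallel observers. In Theorem~\ref{thm:white}(4) the observer is an ordinary context, and colors only record whether a constructor comes from the term or from the context.

\paragraph{Clocks and Ticks.}
Our labeled trees are close to the clocked B\"ohm and L\'evy-Longo trees of Endrullis, Hendriks, and Klop \cite{EHK10}, which count all steps and serve to show that terms are not convertible. The operation $\delta$ plays the role of the tick of improvement theory \cite{MS99}. The proof of Lemma~\ref{lem:weaklaws}(3) follows the usual pattern of context lemmas \cite{MT91}.

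\paragraph{Multi Types.}
Measuring evaluation with multi types goes back to de Carvalho \cite{dC18}, and tight typings are developed in \cite{AGK20}. Types as sequences that are trivial almost everywhere appear in \cite{BEM07}. Reading a cost as a minimum over typings is in the spirit of the tropical weighted models of \cite{LMMP13}.

\section{Conclusions}

For head and weak head reduction, counting interactions characterizes the corresponding tree semantics on the whole checkers calculus. On ordinary terms, this proves the L\'evy-Longo conjecture of \cite{ALMV}. Improvement has a similar description for head reduction on all terms and for weak head reduction on ordinary terms. For weak improvement on mixed terms we have a lower bound only, and its exact complexity on explicit terms remains open. Call-by-value and call-by-need are not treated here.

\end{document}
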